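\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Divergence of the Inverse Amplitude Method at the $\rho$ Resonance and a Convergent Unitarization of Chiral Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what the inverse amplitude method does when the chiral order tends to infinity. In the large $N_c$ limit, crossing forces a zero of the pion pion P-wave between $s=-m_\rho^2$ and $s=0$. The method therefore diverges at the $\rho$, whatever the heavier spectrum, and almost all of its poles are ghosts. The divergence survives pion loops of every order and a finite pion mass, outside very thin sets of parameters. We then build crossing symmetric approximants from the same low energy constants. In the large $N_c$ limit they converge at all energies and angles, faster than any geometric sequence. Their P-wave can be made exactly unitary, and at weak coupling it has the $\rho$ pole and no ghost below the next resonance.
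\end{abstract}

\section{Introduction}

The effective range expansion \cite{bethe} is a series for the inverse of a partial wave. Lehmann \cite{lehmann} applied the same idea to the one-loop chiral amplitude and obtained the $\rho$. Under the names of inverse amplitude method (IAM) and Pad\'e approximant method \cite{truong88,dht}, it has become a standard way to unitarize Chiral Perturbation Theory (ChPT) \cite{weinberg}. Truong's review \cite{review} follows this development and argues that unitarization yields a consistent theory reaching into the resonance region. The evidence comes from the first two orders, the second of which was studied by Hannah \cite{hannah}. A recent survey is \cite{survey}.

Does the method approach the true amplitude as the order is raised? If it does not, is there a unitarization which does?

The literature gives partial answers. Salas-Bern\'ardez, Llanes-Estrada, Oller and Escudero-Pedrosa \cite{salas} estimate the error of the one-loop IAM. They expect it to be reliable provided that zeros of the amplitude near the resonance are factored out. Qin, Deng, Xiao and Zheng \cite{qin} found spurious poles at two loops. The closest work to ours is that of Masjuan, Sanz-Cillero and Virto \cite{msv}, who computed high orders numerically in two tree-level models. They saw the poles arrange themselves on a circle, disappear from the real axis at even orders, and miss the true mass at odd orders. They recommended diagonal Pad\'e approximants, and noted that they had no convergence theorem. We know of no model independent result on either question, and of none which includes loops of all orders.

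We answer both questions under the usual large $N_c$ hypotheses. The $\rho$ itself, exchanged in the crossed channel, puts a pole of the inverse P-wave closer to the origin than the resonance. The behaviour seen in \cite{msv} is thus not an accident of the models. The cure is to make the Pad\'e approximation before the partial wave projection, where positivity controls its poles.

The plan is as follows.

Section 2 gives the hypotheses, and section 3 derives the zero.

Section 4 describes the poles of the IAM at high orders. Section 5 shows how little is gained by factoring out the zeros.

Section 6 includes pion loops and the pion mass, and treats also the vector form factor.

Section 7 constructs the convergent approximants, and section 8 unitarizes them.

\section{Pion Pion Scattering in the Narrow Resonance Limit}

We set $m_\rho=1$ and, except in section 6, $m_\pi=0$. At leading order in $1/N_c$ the amplitude is given by one function \cite{ar}:
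\begin{equation}
A(s,t,u)=\frac{B(s,t)+B(s,u)-B(t,u)}{2F^2}. \label{eq:A}
\end{equation}
Let $1=m_1^2<m_2^2<\dots$ be the meson levels, which tend to infinity. We assume the following.

\medskip
(a) $B(s,t)=B(t,s)$ is real at real points, and $B=s+t+\dots$ at the origin. For every $j$, the product $B\prod_{i\le j}(1-s/m_i^2)(1-t/m_i^2)$ is holomorphic for $|s|,|t|<m_{j+1}^2$.

(b) The lowest level contains the $\rho$ alone: $(1-t)B\to\kappa(1+2s)$ as $t\to1$, with $\kappa>0$.

(c) For $-1<s\le0$ a once subtracted dispersion relation holds:
\begin{equation}
B(s,t)=B(s,0)+\sum_{j,J}c_{jJ}\,P_J\Big(1+\frac{2s}{m_j^2}\Big)\frac{t}{1-t/m_j^2}, \label{eq:dr}
\end{equation}
with $c_{jJ}\ge0$ and $c_j=\sum_Jc_{jJ}>0$.
\medskip

These express meromorphy, crossing, current algebra, unitarity and a Regge intercept below one, as in \cite{ar}. The Lovelace-Shapiro amplitude with its lightest scalar subtracted is an example. At $s=0$, Eq.~(\ref{eq:dr}) gives the Adler-Weisberger sum rule $\sum c_j=1$, and $c_1=\kappa$. Hypothesis (c) is needed only for the numerical bound in Theorem 1 and in sections 7 and 8.

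Putting $t=-sy$, the isospin one P-wave is
\begin{equation}
f(s)=\epsilon\,sK(s),\qquad K(s)=\frac6s\int_0^1(1-2y)B(s,-sy)\,dy,\qquad \epsilon=\frac1{96\pi F^2}, \label{eq:K}
\end{equation}
with $K(0)=1$. We shall see that the $\rho$ width is $2\kappa\epsilon$, so that the KSRF relation reads $\kappa=1/2$.

To include loops we write the chiral Lagrangian as $F^2\hat{\cal L}$. The couplings of $\hat{\cal L}$, renormalized at a fixed scale, are held fixed, and its tree amplitude is the Taylor series of Eq.~(\ref{eq:A}). Then $\epsilon\propto1/N_c$ counts loops. This is the scaling used in studies of the $N_c$ dependence of the IAM \cite{pelaez}. Let $f=f_0+f_1+\dots$, with $f_k$ of order $p^{2k+2}$, and expand $f_0/f=1+\Delta_1+\Delta_2+\dots$ in the same counting. The IAM of order $n$ is
\begin{equation}
f^{[0,n]}=\frac{f_0}{1+\Delta_1+\dots+\Delta_n}. \label{eq:iam}
\end{equation}
The cases $n=1$ and $n=2$ are those of \cite{dht} and \cite{hannah}. A graph with $L$ loops is at least of order $p^{2L+2}$ \cite{weinberg}. Hence $f_k/f_0$, and therefore $\Delta_k$, is a polynomial in $\epsilon$ of degree at most $k$. At $\epsilon=0$ the denominator of Eq.~(\ref{eq:iam}) becomes
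\begin{equation}
D_n(s)=\sum_{k=0}^nd_ks^k,\qquad\mbox{where}\qquad \frac1{K(s)}=\sum_{k=0}^\infty d_ks^k. \label{eq:Dn}
\end{equation}
The positive zeros of $D_n$ are the squared masses which the method predicts. By Hurwitz's theorem, each non-real zero of $D_n$ gives a pole of Eq.~(\ref{eq:iam}) on the physical sheet for all small $\epsilon$, that is, a ghost.

\section{A Zero of the P-Wave Amplitude}

Let $R$ be the smallest modulus of a zero of $K$.

\begin{theorem}
$K$ has a zero in the interval $-1<s<0$, so that $R<1$. If $\kappa\ge1/2$ and $m_2^2\ge2$, then $R<3/4$.
\end{theorem}

By (a) and (b), the difference
\begin{equation}
B(s,t)-\kappa\left[\frac{s+2t}{1-s}+\frac{t+2s}{1-t}\right] \label{eq:vec}
\end{equation}
is holomorphic for $|s|,|t|<m_2^2$, and it vanishes at the origin. Projection with Eq.~(\ref{eq:K}) gives
\begin{equation}
K(s)=\frac{2\kappa}{1-s}+\kappa(1+2s)\varphi(s)+h(s), \label{eq:Kdec}
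\end{equation}
where $h$ is holomorphic for $|s|<m_2^2$ and
\begin{equation}
\varphi(s)=6\int_0^1\frac{(2y-1)y}{1+sy}\,dy=\frac{6(2+s)\ln(1+s)}{s^3}-\frac{12}{s^2}=\sum_{j\ge0}\varphi_j(-s)^j. \label{eq:phi}
\end{equation}
The coefficients $\varphi_j=6(j+1)/[(j+2)(j+3)]$ are positive and do not increase, and $\varphi_0=\varphi_1=1$. Near the beginning of the left hand cut,
\begin{equation}
K(s)=6\kappa\ln(1+s)+O(1). \label{eq:log}
\end{equation}
Thus $K$ is real and continuous on $(-1,0]$, equals $1$ at the origin, and tends to $-\infty$ at $s=-1$. It must vanish in between. The sign in Eq.~(\ref{eq:log}) is due to the spin of the $\rho$: at $s=-1$ the residue in (b) is proportional to $P_1(-1)=-1$. A similar change of sign is used in the classical argument for poles on the second sheet \cite{bgmt}.

For the bound, insert Eq.~(\ref{eq:dr}) in Eq.~(\ref{eq:K}). The subtraction term drops out, and for $0<a<1$
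\begin{equation}
\begin{split}
K(-a)&=\sum_{j,J}c_{jJ}P_J\Big(1-\frac{2a}{m_j^2}\Big)\varphi\Big(-\frac a{m_j^2}\Big)\\
&\le\kappa(1-2a)\varphi(-a)+(1-\kappa)\varphi(-a/m_2^2).
\end{split}
\end{equation}
Here we used $|P_J|\le1$ and the fact that $\varphi(-a)$ is positive and increasing. Eq.~(\ref{eq:phi}) gives $\varphi(-3/4)>3.3$ and $\varphi(-3/8)\le(1-3/8)^{-1}=1.6$. Hence $K(-3/4)<-1.65\kappa+1.6(1-\kappa)<0$, which completes the proof.

With the KSRF coupling and no other state below $1.1$ GeV, the series for the inverse amplitude therefore has a radius below $(0.87\,m_\rho)^2$. The zero is on the negative axis, so the test for zeros above threshold proposed in \cite{salas} does not detect it.

\section{Inverse Amplitude Method at High Orders}

\begin{theorem}
As $n\to\infty$:

(i) The zeros of $D_n$, each counted with weight $1/n$, become uniformly distributed on the circle $|s|=R$. In particular $n-o(n)$ of them are ghosts.

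(ii) $1/D_n\to0$ in measure on bounded subsets of $|s|>R$.

(iii) No sequence $s_n$, with $D_n(s_n)=0$ for all large $n$, converges to a point outside the circle. The predicted mass therefore does not converge to $m_\rho$.

(iv) Suppose that the only zero of $K$ on the circle is a simple one at $-R$. For large even $n$, $D_n$ has no positive zero. For large odd $n$ it has exactly one, $s_n=R+O(1/n)$, and the residue of $1/D_n$ there is $O(1/n)$.
\end{theorem}

Part (i) is of the Jentzsch-Szeg\H{o} type. We derive all four parts from one identity.

Let $q$ be the polynomial with $q(0)=1$ whose zeros are those of $K$ on $|s|=R$, with their multiplicities, and let $\nu$ be its degree. Then $g=q/K$ is holomorphic and has no zeros in a disc $|s|<R_1$, where $R<R_1<1$. Let $g_n$ be its Taylor polynomial of degree $n$. Since $qD_n$ agrees with $g$ through order $n$,
\begin{equation}
q(s)D_n(s)=g_n(s)+s^{n+1}r_n(s),\qquad \deg r_n<\nu. \label{eq:id}
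\end{equation}
Write $\|r_n\|$ for the largest modulus of a coefficient of $r_n$. These coefficients are fixed linear combinations of $d_n,\dots,d_{n-\nu+1}$. Evaluating Eq.~(\ref{eq:id}) at a zero of $q$ gives a lower bound as well:
\begin{equation}
cR^{-n}\le\|r_n\|\le C\max_{0\le i<\nu}|d_{n-i}|,\qquad c>0. \label{eq:norm}
\end{equation}
In particular $\|r_n\|^{1/n}\to1/R$. For $R<R_2<R_1$ one has $|g_n(s)|\le C\max(1,|s|/R_2)^n$. Hence, for every $\eta>0$ and uniformly in $|s|\ge R+\eta$,
\begin{equation}
\frac{q(s)D_n(s)}{\|r_n\|\,s^{n+1}}=\frac{r_n(s)}{\|r_n\|}+o(1). \label{eq:out}
\end{equation}
The polynomials on the right belong to a compact set which does not contain zero.

Every subsequence thus has a further subsequence along which $n^{-1}\ln|D_n|\to\ln(|s|/R)$ outside the circle, except at finitely many points. This gives (ii). Inside the circle $D_n\to1/K\ne0$, so $n^{-1}\ln|D_n|\to0$. These subharmonic functions are locally bounded above, uniformly in $n$. By the compactness theorem \cite[Theorem 4.1.9]{hor} they converge to $\max(0,\ln(|s|/R))$ in $L^1_{\rm loc}$. Taking the Laplacian gives (i).

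Suppose now that $D_n(s_n)=0$ and $s_n\to s_*$, with $|s_*|>R$. Eq.~(\ref{eq:out}) at $s_n$ gives $r_n(s_n)=o(\|r_n\|)$, hence $r_n(s_*)=o(\|r_n\|)$. The same equation at $s_*$ gives $D_n(s_*)=o(\|r_n\|\,|s_*|^n)$. Since $d_ns_*^n=D_n(s_*)-D_{n-1}(s_*)$, we find $d_n=o(\|r_n\|+\|r_{n-1}\|)$. The upper bound in Eq.~(\ref{eq:norm}) then implies, for large $n$,
\begin{equation}
\|r_n\|\le\tfrac12\max(\|r_{n-1}\|,\dots,\|r_{n-\nu}\|).
\end{equation}
So $\|r_n\|$ is bounded. This contradicts the lower bound, because $R<1$, and proves (iii).

In case (iv), $q=1+s/R$ and $r_n$ is a constant, which is fixed by putting $s=-R$:
\begin{equation}
(1+s/R)D_n(s)=g_n(s)-g_n(-R)\,(-s/R)^{n+1}. \label{eq:one}
\end{equation}
Take $R+\eta<R_1$. For large $n$, Eq.~(\ref{eq:out}) excludes zeros with $|s|\ge R+\eta$, and $g_n>0$ on $[-R,R+\eta]$. For even $n$ the right hand side of Eq.~(\ref{eq:one}) is positive on $[0,R+\eta]$. For odd $n$ a positive zero must satisfy
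\begin{equation}
(n+1)\ln(s/R)-\ln\big[g_n(s)/g_n(-R)\big]=0.
\end{equation}
For large $n$ the left hand side increases strictly on $(0,R+\eta]$ and changes sign. Its zero is $R+O(1/n)$, and there $D_n'\sim-n\,g(R)/(2R)$. This proves (iv).

As an example take the vector exchange model of \cite{msv}, in which $\kappa=1/3$ and the difference (\ref{eq:vec}) vanishes. It has the properties near $|s|,|t|\le1$ which we have used. With $a=-s$, Eq.~(\ref{eq:Kdec}) becomes
\begin{equation}
(1-s)K(s)=1-\sum_{j\ge2}e_ja^j,\qquad e_j=\tfrac13(\varphi_{j-1}-\varphi_j+2\varphi_{j-2})>0.
\end{equation}
By the triangle inequality the zero of smallest modulus is unique, simple and negative, so (iv) applies. The closed form gives $K(-0.70)>0>K(-0.71)$. The first denominators are
\begin{equation}
D_1=1-s,\qquad D_2=1-s+\tfrac7{10}s^2,\qquad D_3=D_2-\tfrac75s^3.
\end{equation}
The first order gives the exact mass. The second loses the resonance, as noted in \cite{msv}, and the third puts it at $s\simeq0.77$. The odd orders tend to $R\simeq0.70$, that is to $650$ MeV instead of $775$ MeV, with a vanishing width.

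\section{Removal of the Zeros and Other Partial Waves}

By Eq.~(\ref{eq:A}), the $t$-channel $\rho$ pole enters the amplitudes of isospin $0,1,2$ in the ratio $2:1:-1$. Its projection is proportional to $(1+2s)\int_0^1P_\ell(1-2y)\,dy/(1+sy)$, which has a logarithmic branch point at $s=-1$ for every $\ell$. No polynomial factor can remove it. In every partial wave, the series for the inverse amplitude therefore has radius at most $1$, even after a fixed set of zeros has been factored out. It diverges at every resonance heavier than the $\rho$.

The $\rho$ is then on the boundary, and the rate can be found. Let $q$ now contain all the zeros of $K$ in $|s|\le1$. By Eqs.~(\ref{eq:Kdec}) and (\ref{eq:log}) they are finite in number, and $q(\pm1)\ne0$. The function $G=q/K$ is holomorphic and bounded in a disc $|s|<1+\delta$ cut along $s\le-1$. On the cut,
\begin{equation}
{\rm Im}\,G(-1-x+i0)\sim-\frac{\pi q(-1)}{6\kappa\ln^2x}\qquad(x\to0).
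\end{equation}
Let $G_n$ be the Taylor polynomial. For $|s-1|\le1/n$, Cauchy's formula gives, up to an exponentially small term,
\begin{equation}
G(s)-G_n(s)=\frac{s^{n+1}}\pi\int_{-1-\delta}^{-1}\frac{{\rm Im}\,G(z+i0)\,dz}{z^{n+1}(z-s)}\sim\frac{(-s)^{n+1}q(-1)}{12\kappa\,n\ln^2n}.
\end{equation}
Since $G(s)\sim q(1)(1-s)/(2\kappa)$ near $s=1$, Rouch\'e's theorem gives exactly one zero of $G_n$ in this small disc, and
\begin{equation}
s_n-1\sim\frac{q(-1)}{6q(1)}\,\frac{(-1)^n}{n\ln^2n}. \label{eq:slow}
\end{equation}
Even exact knowledge of all these zeros yields only this slow convergence.

\section{Pion Loops and the Vector Pion Form Factor}

We now keep loops of all orders at finite $\epsilon$, and allow $m_\pi\neq0$. For the vector form factor $V$ the IAM is defined in the same way, by $1/V=1+\Delta_1+\Delta_2+\dots$ \cite{truong88,hannah}. These $\Delta_k$ are again polynomials in $\epsilon$ of degree at most $k$. We assume that the large $N_c$ form factor $V_0$ is meromorphic.

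Call a set of positive numbers \emph{negligible} if its measure inside $(0,\delta)$ is $O(\delta^N)$ as $\delta\to0$, for every $N$.

\begin{theorem}
Fix a physical energy, with $s>R$ for the P-wave and $s>1$ for the form factor. Let $m_\pi=0$, or let $m_\pi^2\in(0,s/4)$ lie outside a certain negligible set. Then the values of $\epsilon$ for which $\sum\Delta_k(s)$ converges form a negligible set.
\end{theorem}

For the P-wave this includes $s=m_\rho^2$. For the form factor it includes all energies above the $\rho$, even if $V_0$ has no zeros. The proof rests on the following fact.

\begin{lemma}
Let $p_k$ be polynomials with $\deg p_k\le k$. Suppose that, for some fixed $j\ge0$, the derivatives satisfy $\limsup_k|p_k^{(j)}(0)|^{1/k}>1$. Then the set $X=\{x>0:\limsup_k|p_k(x)|^{1/k}\le1\}$ is negligible.
\end{lemma}

We use standard potential theory \cite{ransford}, including the fact that a Borel subset of the line has measure at most four times its logarithmic capacity.

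Choose $\eta$ with $1<\eta<\limsup|p_k^{(j)}(0)|^{1/k}$. The set $X$ is covered by the compact sets
\[
X_m=\{x\in[0,m]:|p_k(x)|\le m\eta^k\mbox{ for all }k\}.
\]
If they all have measure zero there is nothing to prove. Otherwise one of them has positive capacity. Bernstein's lemma then shows that the functions $k^{-1}\ln|p_k|$ are locally bounded above in the plane, uniformly in $k$. Let $v$ be their upper limit and $v^*$ its upper semicontinuous regularization. By the Brelot-Cartan theorem, $v^*$ is subharmonic and equals $v$ outside a set of zero capacity.

We have $v^*(0)>\ln\eta$. Indeed, for any $b>v^*(0)$, Hartogs' lemma gives $|p_k|\le e^{bk}$ on a fixed disc about the origin for large $k$. Cauchy's estimate then gives $\limsup|p_k^{(j)}(0)|^{1/k}\le e^b$.

Now take $\ln\eta<c<v^*(0)$. The open set $Z=\{v^*<c\}$ is thin at the origin, and it contains $X$ up to a set of measure zero. Put $Z_i=Z\cap\{2^{-i}<|z|\le2^{1-i}\}$. Wiener's criterion states that
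\begin{equation}
\sum_i\frac{i}{\ln(2/{\rm cap}\,Z_i)}<\infty.
\end{equation}
The terms tend to zero, so for every $N$ we have ${\rm cap}\,Z_i\le2^{-Ni}$ for large $i$. Summing the measures of the real parts of the sets $Z_i$ proves the lemma.

We apply the lemma twice. For the P-wave let $a_k$ be the value of $\Delta_k$ at $\epsilon=0$. Each order of the tree amplitude is a polynomial, and the P-wave is divisible by $s-4m_\pi^2$. Hence $a_k$ is a polynomial in $m_\pi^2$ of degree at most $k$. At $m_\pi=0$ it equals $d_ks^k$, so that $\limsup|a_k|^{1/k}=s/R>1$ there.

For the form factor, one-loop unitarity gives, order by order in the chiral expansion,
\begin{equation}
{\rm Im}\frac1V=-\sigma\frac{f_{\rm tree}}{V_{\rm tree}}+O(\epsilon^2),\qquad\sigma=\sqrt{1-4m_\pi^2/s}.
\end{equation}
So $a_k=-\sigma^{-1}{\rm Im}\,\partial_\epsilon\Delta_k|_{\epsilon=0}$ is again a polynomial in $m_\pi^2$ of degree at most $k$. At $m_\pi=0$ it is the term of order $s^k$ in $sK/V_0$. The meromorphic function $V_0$ cannot cancel the branch point of $K$, so this series has radius at most $1$. Hence $\limsup|a_k|^{1/k}\ge s>1$ at $m_\pi=0$.

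In both cases the lemma, in the variable $m_\pi^2$, shows that $\limsup|a_k|^{1/k}>1$ outside a negligible set of masses. For any such mass, and for $m_\pi=0$, apply it to $\Delta_k$ in the variable $\epsilon$, with $j=0$ for the P-wave and $j=1$ for the form factor. Outside a negligible set the terms $\Delta_k$ are unbounded. This proves Theorem 3.

\section{Crossing Symmetric Pad\'e Approximant Method}

The projection in Eq.~(\ref{eq:K}) turns the crossed channel poles into a cut. Before the projection there are only poles, and in the forward direction their residues have one sign. Pad\'e approximants of large $N_c$ functions are discussed in \cite{mp}, and rational approximants in two variables go back to Chisholm \cite{chisholm}. Recently a tree-level spectrum has been extracted from Hankel matrices of Wilson coefficients \cite{calisto}. What we add is a construction for the whole amplitude, with a proof of convergence for an arbitrary infinite spectrum.

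At chiral order $n\ge1$ the low energy constants give the Taylor coefficients of $B$ through total degree $n+1$. Put $x_j=1/m_j^2$. By Eq.~(\ref{eq:dr}) and symmetry,
\begin{equation}
B(s,0)=\sum_{i\ge0}\mu_is^{i+1},\qquad\mu_i=\sum_jc_jx_j^i.
\end{equation}
Let $k$ be the integer part of $(n+1)/2$. The known numbers $\mu_0,\dots,\mu_{2k-1}$ determine the monic orthogonal polynomial $\pi_k$ of degree $k$ for the measure $\sum c_j\delta_{x_j}$. Let $\xi_1>\dots>\xi_k$ be its zeros, and set
\begin{equation}
Q_k(s)=s^k\pi_k(1/s)=\prod_{i=1}^k(1-\xi_is).
\end{equation}
This is the denominator of the $[k-1/k]$ Pad\'e approximant of $B(s,0)/s$. Let $N_n$ be the Taylor polynomial of total degree $n+1$ of $Q_k(s)Q_k(t)B(s,t)$, which also depends only on known coefficients. Our approximant is
\begin{equation}
B_n(s,t)=\frac{N_n(s,t)}{Q_k(s)Q_k(t)}. \label{eq:Bn}
\end{equation}
It is exactly crossing symmetric, and it agrees with $B$ through order $p^{2n+2}$.

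\begin{theorem}
The poles of $B_n$ in $s$ and in $t$ are real, and $1/\xi_i\ge m_i^2$ at every order. The lowest one satisfies
\begin{equation}
1\le\frac1{\xi_1}\le1+\frac{1-\kappa}{\kappa}\prod_{i=2}^k\frac1{(m_i^2-1)^2}. \label{eq:mass}
\end{equation}
For each fixed $i$, $(1/\xi_i-m_i^2)^{1/n}\to0$. On every compact subset $S$ of $\mathbb C^2$ which avoids the poles $s=m_j^2$ and $t=m_j^2$,
\begin{equation}
\lim_{n\to\infty}\ \sup_S|B_n-B|^{1/n}=0. \label{eq:super}
\end{equation}
\end{theorem}

Multiplication by $x$ is a compact positive operator on $L^2(\sum c_j\delta_{x_j})$, with simple eigenvalues $x_j$. The $\xi_i$ are its Rayleigh-Ritz values on the polynomials of degree less than $k$. Polynomials are dense, so the min-max principle gives
\begin{equation}
0<\xi_i\le x_i,\qquad\xi_i\to x_i\quad(k\to\infty). \label{eq:ritz}
\end{equation}
As in Kaniel's estimates \cite{kaniel}, take the trial polynomial $w(x)=\prod_{i=2}^k(x-x_i)$. It vanishes at $x_2,\dots,x_k$, and $|w(x_j)|\le x_2\cdots x_k$ for $j>k$. Hence
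\begin{equation}
\xi_1\ge\frac{\kappa w(1)^2}{\kappa w(1)^2+(1-\kappa)(x_2\cdots x_k)^2},
\end{equation}
which is Eq.~(\ref{eq:mass}).

Call a sequence \emph{moderate} if it is bounded by $e^{o(n)}$, and \emph{small} if it is $O(\theta^n)$ for every $\theta>0$. Since $x_i\to0$, we have $x_1+\dots+x_k=o(k)$. So $Q_k$ is moderate on bounded sets, by Eq.~(\ref{eq:ritz}).

Also $1/Q_k$ is moderate on a compact set $|s|\le r$, $s\ne m_j^2$. To see this, note that the finitely many factors with $rx_i>1/2$ converge to nonzero limits. Each of the others has modulus at least $e^{-2rx_i}$.

Among monic polynomials of degree $k$, $\pi_k$ has the least norm. Comparison with $\prod_{i\le k}(x-x_i)$ gives $c_j\pi_k(x_j)^2\le(x_1\cdots x_k)^2$, that is,
\begin{equation}
|Q_k(m_j^2)|\le c_j^{-1/2}\prod_{i=1}^k\frac{x_i}{x_j}. \label{eq:small}
\end{equation}
For fixed $j$ this is small. The product of the factors of $Q_k(m_j^2)$ other than $1-\xi_j/x_j$ has a moderate inverse, by the argument just given. So $x_j-\xi_j$ is small, as claimed.

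It remains to prove Eq.~(\ref{eq:super}). Let ${\cal D}(r)$ be the bidisc $|s|,|t|\le r$. Choose $r\ge1$ with $S\subset{\cal D}(r)$, and any $r'>r$ different from all $m_j^2$. Put
\begin{equation}
\Pi(s)=\prod_{m_j^2<r'}(1-s/m_j^2),\qquad H=\Pi(s)\Pi(t)B,
\end{equation}
so that $H$ is holomorphic near ${\cal D}(r')$. Divide $Q_k=\Pi U_k+Y_k$, with $\deg Y_k<\deg\Pi$. The remainder $Y_k$ interpolates $Q_k$ at the zeros of $\Pi$, so it is small by Eq.~(\ref{eq:small}). The quotient $U_k$ is moderate on $|s|=r'$, and hence inside. Now write
\begin{equation}
Q_k(s)Q_k(t)B=U_k(s)U_k(t)H+E_k,
\end{equation}
where
\begin{equation}
E_k=\big[Q_k(s)Q_k(t)-\Pi(s)U_k(s)\Pi(t)U_k(t)\big]B.
\end{equation}
The bracket is small, so $E_k$ is small on $S$ and on ${\cal D}(1/2)$.

We estimate Taylor polynomials by Cauchy's inequality in $\lambda$ along the lines $(\lambda s,\lambda t)$. On ${\cal D}(r)$, the Taylor polynomial of $E_k$ of degree $n+1$ is at most $(n+2)(2r)^{n+1}\sup_{{\cal D}(1/2)}|E_k|$, which is small. The function $U_k(s)U_k(t)H$ is holomorphic and moderate on ${\cal D}(r')$. On ${\cal D}(r)$ it therefore differs from its Taylor polynomial by at most $e^{o(n)}(r/r')^n$. Dividing by $Q_k(s)Q_k(t)$, we obtain
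\begin{equation}
\limsup_{n\to\infty}\ \sup_S|B_n-B|^{1/n}\le r/r'.
\end{equation}
Since $r'$ is arbitrary, Theorem 4 is proved.

For equally spaced levels $m_i^2=2i-1$, the product in Eq.~(\ref{eq:mass}) is $4^{1-k}/[(k-1)!]^2$. This should be compared with Eq.~(\ref{eq:slow}).

\section{Unitarization and the $\rho$ Pole}

We return to finite $\epsilon$, with massless pions. Let $L(s)=-\pi^{-1}\ln(-2s)$, so that ${\rm Im}\,L=1$ above the right hand cut. Define $W$ by $1/f=1/W-L$. Elastic unitarity says that $W$ is real for $s>0$.

Through order $n$, the chiral series of $W$ consists of the Taylor series of $\epsilon sK$ and of loop terms $\epsilon^2w_n$. In the upper half plane, $w_n$ is a sum over $2\le j\le n+1$ of $s^j$ times a polynomial in $\ln s$ and $\epsilon$. Its coefficients are real through two loops. From three loops on they acquire imaginary parts, due to states of four or more pions. We omit these imaginary parts, as exact elastic unitarity requires.

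Let $K_n$ be the projection (\ref{eq:K}) of $B_n$, and define
\begin{equation}
\hat f_n=\frac{W_n}{1-LW_n},\qquad W_n=\epsilon sK_n(s)+\epsilon^2w_n(s). \label{eq:new}
\end{equation}
The lower half plane is reached by reflection. Write $\hat m^2=1/\xi_1$, and let $\gamma_n$ be the limit of $(\hat m^2-s)sK_n(s)$ as $s\to\hat m^2$.

\begin{theorem}
The amplitude $\hat f_n$ satisfies elastic unitarity exactly for $s>0$. It agrees with ChPT through order $p^{2n+2}$, apart from the omitted multipion terms. Let $1<r<m_2^2$, $n\ge n_0(r)$ and $\epsilon<\epsilon_0(n,r)$. Then $\hat f_n$ has no pole on the physical sheet in $|s|\le r$, and it has a second sheet pole at
\begin{equation}
s=\hat m^2-\epsilon\gamma_nL(\hat m^2+i0)+O(\epsilon^2). \label{eq:pole}
\end{equation}
The numbers $\hat m^2$ and $\gamma_n$ tend to their true values $1$ and $2\kappa$ faster than any geometric sequence.
\end{theorem}

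The first two statements hold because $W_n$ is real for $s>0$ and has the chiral expansion just described.

Since $1/\xi_i\ge m_2^2$ for $i\ge2$, the function $H_n=(1-\xi_1s)(1-\xi_1t)B_n$ is holomorphic on ${\cal D}(r)$. Apply Theorem 4 on the torus $|s|=|t|=r$ and use the maximum principle. It follows that $H_n$ differs from $(1-s)(1-t)B$ by a small amount on all of ${\cal D}(r)$. Now
\begin{equation}
K_n(s)=\frac{6}{s(1-\xi_1s)}\int_0^1\frac{(1-2y)H_n(s,-sy)}{1+\xi_1sy}\,dy.
\end{equation}
Hence $\gamma_n-2\kappa$ is small. Moreover $K_n$ is bounded on the upper half disc, except near the points $\pm\hat m^2$. Away from them $LW_n=O(\epsilon)$, and $\hat f_n$ has no pole.

Near $s=-\hat m^2$ we have
\begin{equation}
K_n=\alpha_n\ln(1+\xi_1s)+O(1),\qquad\alpha_n=-3\xi_1H_n(-\hat m^2,\hat m^2)\to6\kappa.
\end{equation}
For large $n$, $\alpha_n$ is positive. So is $sL(s)$ at $s=-\hat m^2$. The logarithm then drives ${\rm Re}\,(LW_n)$ towards $-\infty$, so ${\rm Re}\,(LW_n)\le C\epsilon$ in this neighbourhood. There is no pole here either.

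In a small fixed disc about $s=\hat m^2$, continue $L$ and $w_n$ from above. Then
\begin{equation}
(\hat m^2-s)(1-LW_n)=\hat m^2-s-\epsilon L(s)\big[\gamma_n+O(s-\hat m^2)+O(\epsilon)\big].
\end{equation}
By Rouch\'e's theorem this function has exactly one zero in the disc, given by Eq.~(\ref{eq:pole}). Its imaginary part is $-\epsilon\gamma_n+O(\epsilon^2)<0$, so it lies on the second sheet. This proves Theorem 5.

These results have limits. They rest on the large $N_c$ hypotheses of section 2. Theorem 3 does not decide the case of one specified pair $(F,m_\pi)$, such as the physical one. In Theorem 5 the coupling is taken small at each fixed order, and crossing is exact only at leading order in $1/N_c$. We do not claim that Eq.~(\ref{eq:new}) fits data better than the one-loop IAM when only the $O(p^4)$ constants are known.

In conclusion, the success of the IAM for the $\rho$ belongs to its first orders, and it is not the beginning of a convergent sequence. The program of \cite{review} can nevertheless be made systematic in the narrow resonance limit, by resumming the crossing symmetric amplitude first and imposing unitarity afterwards.

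\end{document}
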